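# A Log-Periodic Counting Law for Fibonacci-Modulated Topological Anderson Insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Fibonacci modulation drives a trivial spin-orbit coupled (SOC) chain through several topological Anderson insulator (TAI) phases, and numerical work has shown that they multiply as the SOC amplitude $t$ is lowered. In this work we determine their number. For every metallic-mean modulation and every Zeeman field in the trivial regime, it is asymptotic to $\Pi/t$, where $\Pi$ is a positive, continuous, periodic function of $\log t$. For the golden mean, the average of $\Pi$ is exactly an integral of $1/d-1$, where $d$ is the fractal dimension of the density of states of the chain without SOC. At strong Zeeman field $\Pi$ approaches an explicit sawtooth, so $t$ times the number of phases has no limit. The proofs rest on a duality that maps each spectral gap to a periodic boundary value problem in the phason variable.

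## Introduction

Disorder can turn a trivial insulator into a topological one. The resulting TAI was predicted for quantum wells [1] and has been observed in atomic wires [2]. In a chiral chain the transition occurs when the localization length of the zero modes diverges. DeGottardi, Sen and Vishveshwara expressed this condition through the Lyapunov exponent of a single-band chain [3].

With Fibonacci modulation, the single-band chain has a Cantor spectrum, and the phase diagram inherits part of that structure. Ghadimi, Sugimoto and Tohyama found a self-similar phase boundary for the Fibonacci–Kitaev chain [4], and Kobiałka et al. mapped the phases produced by modulated hopping [5]. Ji and Xu studied the SOC chain considered here [6]. They found numerically that the number of TAI phases grows as the SOC amplitude decreases, and attributed the growth to the fractal spectrum. Caiger, Flicker and Sánchez-Martínez proposed, from numerics for Sturmian hoppings, a criterion for which gaps interrupt the topological phase [7]. On the rigorous side, all gaps of the single-band chain are known to be open [8,9]. To our knowledge, none of these works gives the growth rate of the number of phases, its prefactor, or a quantitative relation to a fractal dimension.

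In this work we obtain all three. We first derive an asymptotic formula for the number of phases at any irrational frequency, and show that its prefactor is log-periodic for the metallic means. For the golden mean we then compute the average of the prefactor and its shape at strong field. All results are analytical and concern the infinite chain. The proofs are in Methods and Supplementary Notes 1–5.

## Results and discussion

### Model and Hamiltonian

We take the Hamiltonian of Ref. [6], with unit spin-conserving hopping and SOC amplitude $t=t_{so}\in(0,1)$:

$$H=\sum_n\big[\Psi_n^\dagger(-\sigma_z+it\sigma_y)\Psi_{n+1}+\mathrm{H.c.}\big]+\sum_n(M+\lambda\chi_n)\Psi_n^\dagger\sigma_z\Psi_n .\tag{1}$$

Here $\chi_n=2\omega(x+n\alpha)-1$, where $\omega$ is the indicator function of $[-\alpha/2,\alpha/2)+\mathbb Z$. The frequency $\alpha\in(0,1)$ is irrational, and $x$ is the phason. The metallic means are defined by $\alpha^2+\kappa\alpha=1$ with $\kappa=1,2,\dots$, and for them we write $\beta=1/\alpha$. The golden mean has $\kappa=1$ and $\beta=\varphi=(1+\sqrt5)/2$.

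In one chiral sector the zero modes obey $(1+t)\phi_{n+1}+(1-t)\phi_{n-1}=(M+\lambda\chi_n)\phi_n$. Put

$$\tau=\sqrt{1-t^2},\qquad \eta=\operatorname{artanh}t,\qquad \phi_n=e^{-\eta n}\psi_n .$$

The equation becomes $L_{b,V}\psi=0$ with $b=(M-\lambda)/\tau$ and $V=2\lambda/\tau$, where

$$(L_{b,V}\psi)_n=\big[b+V\omega(x+n\alpha)\big]\psi_n-\psi_{n+1}-\psi_{n-1}.\tag{2}$$

Let $\gamma(b,V)$ be the Lyapunov exponent of this equation, and let $N(b,V)$ be the density of negative eigenvalues of $L_{b,V}$. The chain is topological when all solutions $\phi_n$ decay exponentially [3,4,6], that is, when

$$\gamma\big((M-\lambda)/\tau,\;2\lambda/\tau\big)<\eta .\tag{3}$$

For $|M|>2$ the unmodulated chain is trivial. The number of TAI phases, $g(M,t)$, is the number of connected components of the set of $\lambda>0$ satisfying (3). We also write $g_Z(\lambda,t)$ for the number of components met when $M$ is swept over $\mathbb R$ at fixed $\lambda$.

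The density of states that crosses zero energy as $\lambda$ increases, at $t=0$, defines a measure $\nu_M$:

$$\nu_M\big((0,\lambda]\big)=\big|N(M-\lambda,2\lambda)-N(M,0)\big| .\tag{4}$$

It is supported in $[|M|-2,|M|+2]$. Its total mass $|\nu_M|$ equals $\alpha$ for $M<-2$ and $1-\alpha$ for $M>2$ (Supplementary Note 3).

### Number of TAI phases

The count is governed by a dual system on the phason axis. For $h>0$, place an atom of weight $Ve^{-2h|j|}$ at each point $k-j\alpha$, with $k\in\mathbb Z$ and $j\in\mathbb Z+\frac12$. Let $\mu_+$ consist of the atoms with $j>0$, and $\mu_-$ of those with $j<0$. For real $s$ consider

$$dp=s\,p\,dx-q\,d\mu_+,\qquad dq=-s\,q\,dx+p\,d\mu_- .\tag{5}$$

This system has period 1. With $\vartheta=\arg(p+iq)$, define its rotation number and the largest value of that number:

$$R(s,h,V)=\lim_{x\to\infty}\frac{\vartheta(x)}{\pi x},\qquad X(V,h)=\sup_s R(s,h,V).\tag{6}$$

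**Theorem 1.** *Let $|M|>2$.*

*(a) For every irrational $\alpha$, as $t\to0$,*

$$t\,g(M,t)=2\eta\int X(2\lambda,\eta)\,d\nu_M(\lambda)+o(1).$$

*(b) For every metallic mean, the limit $P_V(u)=\lim_{k\to\infty}2\beta^{-u-k}X(V,\beta^{-u-k})$ exists. It is continuous in $(V,u)$, has period 1 in $u$, and satisfies $0<P_V\le V$. As $t\to0$,*

$$g(M,t)=\frac{\Pi_M\big(\log_\beta(1/t)\big)+o(1)}{t},\qquad \Pi_M(u)=\int P_{2\lambda}(u)\,d\nu_M(\lambda).\tag{7}$$

*(c) For every metallic mean, every $\lambda>0$ and every $t\in(0,1)$,*

$$\Big|\,g_Z(\lambda,t)-\eta^{-1}P_{2\lambda/\tau}\big(\log_\beta(1/\eta)\big)\Big|\le4 .\tag{8}$$

The growth exponent is therefore 1 at every field and for every metallic mean, although the fractal dimensions of the spectrum vary with the parameters. Equation (8) needs no small parameter: one periodic function gives the number of phases in a Zeeman sweep to within four. Log-periodic oscillations have been seen numerically in a related quantity, the gap widths of the Fibonacci chain [10].

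### Fractal dimension and the mean count

The fractal dimension enters through the prefactor. Let $d(V)$ be the dimension of the density of states measure of the golden-mean chain (2).

**Theorem 2.** *For the golden mean, every $V>0$ and every $|M|>2$,*

$$\int_0^1P_V(u)\,du=\frac1{d(V)}-1,\qquad \int_0^1\Pi_M(u)\,du=\int\Big(\frac1{d(2\lambda)}-1\Big)d\nu_M(\lambda).\tag{9}$$

This turns the connection proposed in Ref. [6] into an identity. Conversely, (8) and (9) determine $d$ from counts of topological transitions over one period of $\log t$, in the limit of small $t$. The identity is analogous to the formulas of Manning, Przytycki and Bedford–Smillie, which relate dimensions and Lyapunov exponents in polynomial dynamics to critical values of a Green function [11–13].

### Oscillations at strong Zeeman field

**Theorem 3.** *For the golden mean, put $Y=\log(|M|-2)$. For every $0<v<1$,*

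$$\lim_{|M|\to\infty}\frac{\Pi_M(v-\log_\varphi Y)}{|\nu_M|\,Y}=\frac{2}{\sqrt5}\,\varphi^{1-v}.\tag{10}$$

*Moreover $\max\Pi_M/\min\Pi_M\to\varphi$. In particular, for all sufficiently large $|M|$, the product $t\,g(M,t)$ has no limit as $t\to0$.*

In this regime the phases appear in bursts. The count stays nearly constant while $t$ decreases by a factor $\varphi$, and is then multiplied by $\varphi$. The factor $|\nu_M|$ shows that strong negative fields give, on average, $\alpha/(1-\alpha)=\varphi$ times as many phases as strong positive ones. This has the same sign as the asymmetry reported in Ref. [6].

## Conclusion

The number of TAI phases in the Fibonacci-modulated SOC chain is asymptotic to a log-periodic function divided by the SOC amplitude. For the golden mean, the average of this function is fixed by the dimension of the density of states, and its strong-field shape is a sawtooth. We have proved that the function is non-constant only for large $|M|$. We have not treated off-diagonal modulation or the multifractality of the eigenstates at nonzero SOC.

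## Methods

**Results taken from the literature.** Let $V>0$, and let $\{\cdot\}$ denote the fractional part.

- **(K1)** The exponent $\gamma$ exists and is independent of $x$. The operator $L_{b,V}$ is invertible exactly when $\gamma>0$ [14,15]. Since $\gamma$ is upper semicontinuous, and smooth where $L_{b,V}$ is invertible, it is continuous.
- **(K2)** $N$ is continuous and nonincreasing in $b$. It equals the density of sign changes of any nonzero real solution. The spectrum of a bounded ergodic self-adjoint operator is the support of its density of states. The Thouless formula reads $\gamma=\operatorname{tr}\log|L_{b,V}|$, where $\operatorname{tr}$ is the trace per site [16].
- **(K3)** On each bounded gap, $N=\{m\alpha\}$ for some integer $m\neq0$, called its label [17].
- **(K4)** For the golden mean, the density of states measure is Hölder continuous. Almost every energy with respect to it has the property that the ball of radius $r$ around it has mass $r^{d(V)+o(1)}$ as $r\to0$, where $d(V)>0$. As $V\to\infty$, $d(V)\log V\to\frac{5+\sqrt5}{4}\log\varphi$ [8].

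**The angle of the dual system.** Equation (5) makes sense for any locally finite, purely atomic, positive measures $\mu_\pm$ with no common atom. Its transfer matrix is a convergent ordered product of diagonal matrices and shears. It lies in $SL_2(\mathbb R)$ and depends continuously on $s$ and on the weights in the $\ell^1$ norm. We take right-continuous solutions, and lift $\vartheta$ by switching on each shear continuously. The usual Sturm comparison properties hold [18]:

- **(D1)** Each atom advances $\vartheta$ by an amount in $[0,\pi)$, and $\vartheta$ never crosses a multiple of $\pi/2$ downward. Two solutions whose angles differ by at most $\pi$ keep this property. A positive rescaling of $p$ and $q$ leaves $\vartheta$ in its quadrant.
- **(D2)** The final angle is nondecreasing in each weight. For an atom of $\mu_+$ at $x_0$, the derivative is $q(x_0)^2$ divided by the final value of $p^2+q^2$. For $\mu_-$, replace $q(x_0)$ by $p(x_0)$.
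- **(D3)** The quarter turn $(p,q)\mapsto(q,-p)$ exchanges $\mu_+$ and $\mu_-$ and reverses $s$.

We also need a Lyapunov-type inequality. Let $s\geq0$, and let $I$ be a closed interval on which $\vartheta$ passes from $0$ to $\pi/2$ modulo $\pi$. Normalize $e^{-sx}p$ to be 1 at the start of $I$. It is nonincreasing on $I$, so

$$e^{sx}q(x)\le\int_{x'\in I,\;x'\le x}e^{2sx'}d\mu_-(x').$$

Since $p$ reaches zero, inserting this bound in the equation for $e^{-sx}p$ gives

$$1\le\iint_{I\times I}e^{-2|s||x-x'|}\,d\mu_+(x)\,d\mu_-(x').$$

By (D3), the same holds for $s<0$ in the next quadrant. Successive half-turns give disjoint intervals $I$. Each of $\mu_\pm$ has mass $V/(2\sinh h)$ per period. Summing over the intervals, with and without the Cauchy–Schwarz inequality, we obtain

$$R\le\frac{V}{2\sinh h},\qquad R\le\int_{[0,1)}d\mu_+(x)\int_{\mathbb R}e^{-2|s||x-x'|}d\mu_-(x').\tag{11}$$

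Thus $R\to0$ as $|s|\to\infty$, uniformly for $h\geq h_0>0$ and $V\le V_0$. Rotation numbers are continuous, so $X$ is continuous. By (D2), $R$ and $X$ are nondecreasing in $V$ and nonincreasing in $h$.

# Supplementary Information

## Supplementary Note 1: Phason duality

We show that (anti)periodic solutions of (5) parametrize the gaps of (2). The construction is in the spirit of shear coordinates along a lamination [19]. That gap labels are winding numbers in the phason is known [20], as is the openness of all gaps [8,9], which the argument recovers.

**Lemma.** *For every integer $m\ne0$ there are continuous functions $b_m(s,V)$ and $h_m(s,V)>0$ with the following properties.*

1. *The map $s\mapsto b_m(s,V)$ is a bijection from $\mathbb R$ onto the gap with label $m$.*
2. *$\gamma(b_m,V)=h_m$ and $R(s,h_m,V)=|m|$.*
3. *$h_m$ is increasing in $V$.*

*Proof.* **Step 1: a boundary value problem.** Fix $n\geq1$ and $\epsilon=\pm1$. The points $0$ and $\frac12$ are not atoms. We impose

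$$\vartheta(0)=\epsilon\pi/4,\qquad \vartheta(\tfrac12)=\epsilon\pi/4+n\pi/2.\tag{S1}$$

Start from the first condition. Both $p$ and $q$ are nonzero near $0$, so by (D2) the angle $\vartheta(\frac12)$ is strictly decreasing in $h$ and strictly increasing in $V$. As $h\to\infty$, it tends to a value in the initial quadrant.

As $h\to0$, it diverges. Indeed, both families of atoms are dense, so we can choose $2J$ alternating atoms in an arbitrarily short interval. For small $h$ their weights exceed $\delta=\min(V/2,1)$. Lower these weights to $\delta$ and delete all other atoms. A pair of the remaining shears has trace $2-\delta^2$ and is elliptic, so the gain in angle grows linearly with $J$.

Hence (S1) has a unique solution $h=h(s,V)$, which is continuous and increasing in $V$.

System (5) is invariant under $(p,q)(x)\mapsto(q,p)(k-x)$ for integer $k$. By uniqueness, the solution of (S1) is symmetric about $0$ and about $\frac12$. It follows that, away from the atoms,

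$$(p,q)(x+1)=(-1)^n(p,q)(x),\qquad q(k-x)=\epsilon\,p(k+x)\quad(k\in\mathbb Z).\tag{S2}$$

It also follows that $\vartheta(x+1)=\vartheta(x)+n\pi$. Thus $R=n$, and (11) shows that $h(s,V)\to0$ as $|s|\to\infty$.

**Step 2: the lattice equation.** Put $\zeta=\epsilon e^{h}$ and define

$$\tilde p(x)=\zeta^{-1}p(x+\alpha)+\zeta p(x-\alpha)-V\omega(x)p(x),$$

$$\tilde q(x)=\zeta q(x+\alpha)+\zeta^{-1}q(x-\alpha)-V\omega(x)q(x).$$

We claim that $(\tilde p,\tilde q)$ also solves (5). The terms in $dx$ are clearly correct. Since $\tilde q(-x)=\epsilon\tilde p(x)$ away from the atoms, it is enough to check the jumps at $x_*=k-j\alpha$ with $j>0$. We denote jumps by square brackets.

For $j\geq\frac32$, the function $\omega$ is continuous at $x_*$, and $x_*$ and $x_*\pm\alpha$ are all atoms of $\mu_+$. Hence $[\tilde q]=0$. Using $\zeta^2=e^{2h}$,

$$[\tilde p]=-Ve^{-2hj}\big(\zeta^{-1}e^{2h}q(x_*+\alpha)+\zeta e^{-2h}q(x_*-\alpha)-V\omega q(x_*)\big)=-Ve^{-2hj}\tilde q(x_*).$$

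For $j=\frac12$, the function $\omega$ jumps from 0 to 1, and $x_*+\alpha=k+\alpha/2$ is an atom of $\mu_-$. By (S2),

$$[\tilde q]=V\big(\epsilon p(k+\alpha/2)-q(k-\alpha/2)\big)=0 .$$

Equation (S2) also gives $p(x_*+0)=\epsilon q(x_*+\alpha-0)$. Therefore

$$[\tilde p]=-\zeta Ve^{-3h}q(x_*-\alpha)-Vp(x_*+0)=-Ve^{-h}\tilde q(x_*-0).$$

This proves the claim.

The solutions with $q(0)=\epsilon p(0)$ form a one-dimensional space. Hence $(\tilde p,\tilde q)=b\,(p,q)$, where $b=\tilde p(0)/p(0)$ is real and continuous in $(s,V)$. Equivalently,

$$\psi^+_l=\zeta^{-l}p(x+l\alpha),\qquad \psi^-_l=\zeta^{l}q(x+l\alpha)$$

solve $L_{b,V}\psi=0$. The functions $p$ and $q$ are bounded, and bounded away from zero near $0$. So the two solutions are independent, and $\gamma(b,V)=h>0$.

**Step 3: the label.** The Wronskian

$$W=\zeta p(x)q(x+\alpha)-\zeta^{-1}q(x)p(x+\alpha)$$

is right-continuous and has periods $1$ and $\alpha$. It is therefore a nonzero constant.

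Let $\vartheta_l(x)$ be the angle of $(e^{-lh}p,e^{lh}q)(x+l\alpha)$, lifted to the quadrant of $\vartheta(x+l\alpha)$. Then $\sin(\vartheta_1-\vartheta_0)$ has the sign of $\epsilon W$ and is bounded away from zero. By (D1), the jumps of $\vartheta_1-\vartheta_0$ are smaller than $\pi$ in absolute value. So this difference stays in a single interval $(i\pi,(i+1)\pi)$ with integer $i$.

A common diagonal rescaling shows that every $\vartheta_{l+1}-\vartheta_l$ lies in the same interval. Since $\vartheta_l=\pi n\alpha l+O(1)$, we have $i=\lfloor n\alpha\rfloor$. Each step thus crosses $i$ or $i+1$ zeros of $\cos\vartheta$, the latter with frequency $\{n\alpha\}$.

The sign of $\psi_l^+$ is that of $\epsilon^l\cos\vartheta_l$. Its density of sign changes is therefore $\{m\alpha\}$, with

$$m=\epsilon(-1)^{\lfloor n\alpha\rfloor}n .$$

Every $m\ne0$ arises from exactly one pair $(n,\epsilon)$. This defines $b_m$ and $h_m$.

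**Step 4: the whole gap is covered.** Suppose that $s$ and $s'$ give the same $b$, and hence the same $\zeta$. Their decaying solutions $\psi^+$ are proportional. The factor is a measurable function of $x$ with periods $1$ and $\alpha$, so it is constant almost everywhere. The two functions $p$ are then proportional, and (5) gives $s=s'$.

Thus $b_m$ is continuous and strictly monotone in $s$. As $s\to\pm\infty$ we have $\gamma\to0$, so the two limits of $b_m$ are the edges of the gap. ∎

Let $H_m(V)=\max_s h_m(s,V)$ be the largest value of $\gamma$ in the gap with label $m$. It is increasing in $V$.

If $H_m\geq\eta$, then $R(s,\eta,V)\geq|m|$ at a maximizing $s$. If $H_m\le\eta$, then $R(s,\eta,V)\le|m|$ for every $s$. Hence

$$|m|<X(V,\eta)\ \Rightarrow\ H_m(V)>\eta,\qquad |m|>X(V,\eta)\ \Rightarrow\ H_m(V)<\eta.\tag{S3}$$

## Supplementary Note 2: Periodicity of the prefactor

**The dual system of a lattice.** Let $\Lambda\subset\mathbb R^2$ be a lattice of unit covolume with no nonzero vertical vector. Given a translate $\Lambda+\xi$, assign to each of its points $(x,y)$ an atom at $x$ of weight $Ve^{-2|y|}$. The atom belongs to $\mu_+$ if $y>0$ and to $\mu_-$ otherwise.

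Let $\pi\Theta(T)$ be the angle gained by (5) over $(0,T]$, starting from $\vartheta=0$ and averaged over $\xi\in\mathbb R^2/\Lambda$. By (D1) and translation invariance, $|\Theta(T+T')-\Theta(T)-\Theta(T')|\le1$. Hence there is a number $R(\Lambda,s)$ with

$$|\Theta(T)-T\,R(\Lambda,s)|\le1\quad\text{for all }T.\tag{S4}$$

Put $\mathcal X(\Lambda)=\sup_sR(\Lambda,s)$. This quantity has three properties.

*(i) For $\Lambda_h=\{((k-j\alpha)/h,\;hj):k,j\in\mathbb Z\}$, we have $\mathcal X(\Lambda_h)=hX(V,h)$.*

Almost every translate has ordinates in $h(\mathbb Z+\frac12)+\delta$ with $|\delta|<h/2$. The substitution $(p,q)\mapsto(e^\delta p,e^{-\delta}q)$ removes $\delta$. What remains is the system defining (6), translated and stretched by $1/h$.

*(ii) $\mathcal X$ is invariant under the reflection $y\mapsto-y$.*

This follows from (D3).

*(iii) If $\Lambda^c$ is the image of $\Lambda$ under $(x,y)\mapsto(x,y+cx)$, then*

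$$|\mathcal X(\Lambda^c)-\mathcal X(\Lambda)|\le\sqrt{5|c|}.\tag{S5}$$

Apply the substitution $(p,q)\mapsto(e^{cx}p,e^{-cx}q)$ to the system of $\Lambda^c$ with parameter $s-c$. It changes the final angle by less than $\pi/2$. The result is the system of $\Lambda$ with parameter $s$, except at the points where $y$ and $y+cx$ have opposite signs.

The mean number of such points over $(0,T]$ is $|c|T^2/2$. By (D1), replacing one atom changes the final angle by at most $\pi$. Together with (S4), this gives

$$|R(\Lambda^c,s-c)-R(\Lambda,s)|\le\frac{5+|c|T^2}{2T}.$$

Choosing $T=\sqrt{5/|c|}$ proves (S5).

**Metallic means.** Take $c=h^2/(\alpha+\beta)\le h^2/\sqrt5$. Then

$$\Lambda_h^*:=\Lambda_h^{\,c}=\Big\{\Big(\frac{k-j\alpha}{h},\ \frac{h(k+j\beta)}{\alpha+\beta}\Big):k,j\in\mathbb Z\Big\}.$$

The bijection $(k,j)\mapsto(\kappa k-j,-k)$ multiplies $k-j\alpha$ by $\beta$ and $k+j\beta$ by $-1/\beta$. Hence $\Lambda^*_{h/\beta}$ is the mirror image of $\Lambda_h^*$.

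By (ii), the function $P_V(u):=2\mathcal X(\Lambda^*_{\beta^{-u}})$ has period 1. By (i) and (iii), for all $h,V>0$,

$$\big|2hX(V,h)-P_V(\log_\beta(1/h))\big|\le2\cdot5^{1/4}h<3h.\tag{S6}$$

So $P_V$ is the limit stated in Theorem 1(b), and the convergence is locally uniform. It is therefore continuous and nondecreasing in $V$, and (11) gives $P_V\le V$.

If $P_V(u)=0$, then (S6) bounds $X(V,\beta^{-u-k})$ uniformly in $k$. But (S3) gives $X(V,h)\geq|m|$ whenever $h\le H_m(V)$, so $X\to\infty$ as $h\to0$. Hence $P_V>0$.

## Supplementary Note 3: Counting the phases

Consider a line of operators $L$ with constant derivative $D$. Wherever $L$ is invertible, (K2) gives $\gamma''=-\operatorname{tr}(L^{-1}D)^2$.

**Zeeman sweep.** Here $D$ is a multiple of the identity, so $\gamma$ is concave in each gap. Each gap therefore meets $\{\gamma\geq\eta\}$ in an interval, a point, or not at all. The two unbounded gaps always meet this set, and $\gamma=0$ at the gap edges. Hence

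$$g_Z=1+\#\{m\neq0:H_m(2\lambda/\tau)\geq\eta\}.$$

By (S3), $|g_Z-2X(2\lambda/\tau,\eta)|\le1$. Combining this with (S6) proves Theorem 1(c).

**Modulation sweep.** Let $M>2$. For $M<-2$, the same argument applies to $-L$, with $\chi,N,m$ replaced by $-\chi,1-N,-m$.

Put $M'=M/\tau$ and $\ell=\lambda/\tau$. The operator is $L=L_0+\ell\chi$, where $L_0=L_{M',0}$ is positive and invertible. Thus

$$L=L_0^{1/2}(1+\ell K)L_0^{1/2},\qquad K=L_0^{-1/2}\chi L_0^{-1/2}=K^\dagger.$$

By the law of inertia, $N$ is the density of states of $K$ below $-1/\ell$. So $N$ is nondecreasing in $\ell$, and $\nu_{M'}$ is a positive measure. By (K2), its support is exactly the set where $L$ is not invertible.

The operator $L$ is invertible when all its diagonal entries exceed 2 in absolute value. This confines the support to $[M'-2,M'+2]$. For larger $\ell$, the hopping can be switched off without losing invertibility, so $N=1-\alpha$. This proves the statements following (4).

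Off the support, $\gamma''=-\operatorname{tr}[K^2(1+\ell K)^{-2}]<0$. At $\ell=0$ we have $\cosh\gamma=M'/2>1/\tau=\cosh\eta$, and $\gamma\to\infty$ as $\ell\to\infty$. Arguing as for the Zeeman sweep,

$$g=1+\#\{m:\ 0<\{m\alpha\}<|\nu_M|,\ \tilde H_m\geq\eta\}.\tag{S7}$$

Here $\tilde H_m$ is the maximum of $\gamma$ on the interval $[\ell_m^-,\ell_m^+]$ where $N=\{m\alpha\}$. We claim that

$$H_m(2\ell_m^-)\le\tilde H_m\le H_m(2\ell_m^+).\tag{S8}$$

The upper bound follows from the monotonicity of $H_m$. For the lower bound, let $s$ maximize $h_m(s,2\ell_m^-)$. The continuous function $M'-\ell-b_m(s,2\ell)$ is positive for $\ell<\ell_m^-$ and negative for $\ell>\ell_m^+$, because $N$ is nonincreasing in $b$. It therefore vanishes at some $\ell\in[\ell_m^-,\ell_m^+]$. At that point $\gamma=h_m(s,2\ell)\geq H_m(2\ell_m^-)$.

Let $\ell(y)$ be the smallest $\ell$ with $N\geq y$. Put $f(y)=X(2\ell(y),\eta)$ and $f(0)=0$. The function $f$ is nondecreasing, and (11) bounds it by $C/\eta$.

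Divide $(0,|\nu_M|)$ into $J$ equal cells $[y_i,y_{i+1})$. By (S3) and (S8), a label with $\{m\alpha\}$ in the $i$th cell is counted in (S7) if $|m|<f(y_i)$. It is not counted if $|m|>f(y_{i+1})$.

By Weyl equidistribution, the number of labels with $|m|\le n$ in a given cell is $2n|\nu_M|/J+o(1/\eta)$, uniformly for $n\le C/\eta$. The upper and lower Riemann sums of $f$ differ by $O(1/(J\eta))$. Letting $\eta\to0$ and then $J\to\infty$, we obtain

$$\eta\,g=2\eta\int X(2\ell,\eta)\,d\nu_{M'}(\ell)+o(1).$$

The distribution function of $\nu_{M'}$ converges uniformly to that of $\nu_M$, by continuity of $N$. The integrand $\eta X$ is monotone and uniformly bounded. Integration by parts therefore allows us to replace $M'$ by $M$.

Since $t/\eta\to1$, this proves Theorem 1(a). Equation (7) follows from (S6) and the uniform continuity of $\Pi_M$. ∎

## Supplementary Note 4: The mean of the prefactor

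Fix $V$ and the golden mean, and use the energy $E=-b$ as the variable. Constants may depend on $V$. We evaluate

$$S(\eta)=\sum_{m\ne0}(H_m-\eta)_+$$

in two ways as $\eta\to0$. First, (S3) and (S6) give

$$S(\eta)=\int_\eta^\infty\#\{m:H_m>h\}\,dh=\log(1/\eta)\int_0^1P_V(u)\,du+O(1).\tag{S9}$$

**Jensen's formula.** The function

$$w(z)=\pi+i\int\log(z-E)\,dN(E)$$

maps the upper half-plane conformally onto a comb $\mathcal C$, with boundary values $\pi N+i\gamma$ [21]. The comb is the half-strip $0<\operatorname{Re}w<\pi$, $\operatorname{Im}w>0$, with a vertical slit of height $H_m$ at each $\pi\{m\alpha\}$. Let $z(w)$ be the inverse map.

Take $\eta$ different from all $H_m$. Extend $\gamma=\int\log|z-E|\,dN(E)$ to the plane, and consider the domain $\{\gamma>\eta\}\cup\{\infty\}$. Its Green function with pole at infinity is $\gamma-\eta$.

The function $F(z)=\int(z-E)^{-1}dN(E)$ has one simple zero in each bounded gap, where $\gamma=H_m$, and no other finite zeros. Away from these zeros, $\log|F|+\gamma$ is harmonic in the domain, and it vanishes at infinity. Since $|F|=|w'|$, the Poisson–Jensen formula gives

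$$S(\eta)=\eta-\frac1\pi\int_0^\pi\log|z'(\theta+i\eta)|\,d\theta .$$

Put $y(\theta)=\operatorname{Im}z(\theta+i\eta)$ and $\varrho(\theta)=\operatorname{dist}(\theta+i\eta,\partial\mathcal C)\le\eta$. By Koebe's theorem, $|z'|$ lies within a factor 4 of $y/\varrho$.

By (11) and (S3), only $O(1/\eta)$ slits are higher than $\eta/2$. Hence

$$|\{\theta:\varrho<\delta\eta\}|\le C\delta\qquad(0<\delta<1).\tag{S10}$$

It follows that $\int\log(\eta/\varrho)\,d\theta=O(1)$, and so

$$S(\eta)=\frac1\pi\int_0^\pi\log(1/y)\,d\theta-\log(1/\eta)+O(1).\tag{S11}$$

**Comparison with the density of states.** Let $D(\theta,r)$ be the length of the interval of energies, within the convex hull of the spectrum, on which $|\pi N-\theta|\le r$. There are absolute constants $c,A>0$ such that

$$c\,\frac{\varrho}{\eta}\,D(\theta,\varrho/4)\le y\le D(\theta,A\eta),\tag{S12}$$

where the upper bound holds for $A\eta<\theta<\pi-A\eta$. Both bounds use the conformal invariance of harmonic measure.

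For the upper bound, choose $A$ so that Brownian motion from $\theta+i\eta$ reaches the real axis before leaving $|\operatorname{Re}w-\theta|<A\eta$ with probability at least $\frac12$. On this event it exits $\mathcal C$ within that strip. The corresponding energy interval then has harmonic measure at least $\frac12$ as seen from $z$. Its length is therefore at least $2y$.

For the lower bound, start from $\theta-\varrho/2+i\eta$. The motion reaches the real axis before the line $\operatorname{Re}w=\theta-\varrho/4$ with probability $\frac2\pi\arctan(\varrho/4\eta)$. On this event it exits $\mathcal C$ to the left of that line.

By Harnack's inequality, the half-line $\{\pi N<\theta-\varrho/4\}$ has harmonic measure at least $c'\varrho/\eta$ as seen from $z$. The same holds for $\{\pi N>\theta+\varrho/4\}$. Each half-line must then extend to within $Cy\eta/\varrho$ of $\operatorname{Re}z$, which bounds the distance $D(\theta,\varrho/4)$ between them.

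**The limit.** We next show that $\log D(\theta,r)/\log r\to1/d$ in Lebesgue measure as $r\to0$, where $d=d(V)$.

For almost every $\theta=\pi N(E)$ we have $D\to0$, and the ball of radius $D$ about $E$ has mass at least $2r/\pi$. So (K4) gives $D\geq r^{1/d+o(1)}$.

Conversely, fix $\delta>0$ and take an energy grid of mesh $a=r^{1/(d+2\delta)}$. By (K4) and Egorov's theorem, all but an arbitrarily small part of the mass lies in $O(a^{-d-\delta})$ cells. The angles within distance $r$ of the images of their endpoints have measure $O(ra^{-d-\delta})\to0$. For the other angles in the images of these cells, $D\le a$. This proves the claim.

Since $D$ is monotone in $r$, (S10) and (S12) now give $\log y/\log\eta\to1/d$ in measure. The function $y$ is bounded above. Hölder continuity of $N$ and (S12) give

$$\log(1/y)\le C\log(1/\eta)+C\log(\eta/\varrho).$$

By (S10), the ratios $\log y/\log\eta$ are thus uniformly integrable. Equation (S11) becomes

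$$S(\eta)=\big(1/d-1+o(1)\big)\log(1/\eta).$$

Comparison with (S9) proves the first identity in (9). Integration against $\nu_M$ proves the second. ∎

## Supplementary Note 5: The strong-field profile

Take the golden mean, and let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers. They satisfy

$$F_k\alpha\equiv(-1)^{k+1}\alpha^k\pmod 1,\qquad F_{k+1}+\alpha F_k=\varphi^k.$$

We first prove that, for $V>2$ and even $k\geq2$,

$$X(V,h)\geq F_{k+1}\quad\text{if}\quad h\le\varphi^{-k}\log(V/2).\tag{S13}$$

By (D2), we may delete all atoms with $|j|>F_{k+1}$. The remaining atoms alternate between $\mu_+$ and $\mu_-$ as $x$ increases:

- From an atom with $j>0$, the next has index $j-F_{k+1}$ and lies at distance $\alpha^{k+1}$.
- From that atom, if $j<F_{k-1}$, the index increases by $F_{k+2}$ and the distance is $\alpha^{k+2}$.
- Otherwise, the index increases by $F_k$ and the distance is $\alpha^k$.

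Indeed, these steps realize the cycle $j\mapsto j+F_k \bmod F_{k+1}$, and their total length is $F_{k-1}\alpha^k+F_k\alpha^{k-1}=1$.

Choose $s=-hF_k\varphi^k$, and remove the terms in $dx$ by the substitution $(p,q)\mapsto(e^{-sx}p,e^{sx}q)$. For an atom of $\mu_+$ at $x$ and an atom of $\mu_-$ at $x'$, the product of the new weights is $V^2e^{-2h|\Delta j|+2s(x'-x)}$, where $\Delta j$ is the difference of their indices. For the three steps above, it equals

$$V^2e^{-2h\varphi^k},\qquad V^2e^{-2h\varphi^k},\qquad V^2,$$

respectively. So any two consecutive weights $a,a'$ satisfy $aa'\geq4$.

Suppose that $0<p\le aq/2$ just before an atom of $\mu_+$ of weight $a$. Just after it, $p\le-aq/2$, and hence $0<q\le a'|p|/2$. This is the initial condition turned by one quadrant, so by (D3) the argument repeats at the next atom. Each of the $2F_{k+1}$ atoms in a period advances the solution by one quadrant. This proves (S13).

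Now let $|M|>3$ and $Y=\log(|M|-2)$. On the support of $\nu_M$, the coupling $V=2\lambda$ satisfies $\log(V/2)\geq Y$. Apply (S13) with $h=Y\varphi^{-v-k}$ and let $k\to\infty$. For $0\le v<1$ this gives

$$f_M(v):=\frac{\Pi_M(v-\log_\varphi Y)}{|\nu_M|\,Y}\ \geq\ f(v):=\frac2{\sqrt5}\,\varphi^{1-v}.$$

By Theorem 2 and (K4), as $|M|\to\infty$,

$$\int_0^1f_M\,dv\ \longrightarrow\ \frac4{(5+\sqrt5)\log\varphi}=\int_0^1f\,dv .$$

Hence $f_M\to f$ in $L^1(0,1)$.

The function $\varphi^vf_M(v)$ is nondecreasing on $\mathbb R$, because $X$ is nonincreasing in $h$. The convergence is therefore locally uniform on $(0,1)$, which proves (10).

The same monotonicity, with periodicity, bounds $f_M$ on $[-\delta,\delta]$ by $\varphi^{2\delta}f_M(\delta)$. Thus $\max f_M\to2\varphi/\sqrt5$, while $f_M\geq f$ gives $\min f_M\to2/\sqrt5$. This completes the proof of Theorem 3. ∎
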